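\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\W}{\mathscr W}
\newcommand{\HK}{{\mathscr H}_K}
\newcommand{\Err}{\mathscr E}
\newcommand{\Rk}{\mathscr R}
\newcommand{\Ap}{\mathscr A}
\newcommand{\N}{\mathscr N}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\rs}{r_{\rm stat}}
\newcommand{\ro}{r_{\rm opt}}
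\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Online Learning with Nonsmooth Losses]{Online Learning with Nonsmooth Losses: Batch Rates in One Pass, for Every Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a one-pass, first-order algorithm in a reproducing kernel Hilbert space can reach the fast rates of batch support vector machines for nonsmooth losses, such as the hinge and pinball losses. The general guarantees known for such algorithms ignore the capacity of the space and stop at $t^{-1/2}$. We prove an oracle inequality, valid for every distribution, in which the only term added to the bias and the variance is $\N/(\la t^2)$, up to logarithms. Here $\N$ is an effective dimension and $\la$ is the regularization parameter. The algorithm has no tuning parameter and stores polylogarithmically many functions. Its rates hold almost surely, and they are minimax optimal up to logarithms in a range of smoothness that reduces, for the square loss, to the range where averaged stochastic gradient descent is optimal.

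The proof combines an accelerated method on a smoothed loss with a random preconditioner whose expectation is used as the metric. Accelerated stochastic methods normally require a fourth moment condition on the design. We remove it by learning, from the stream and from a few Gaussian random functions, a partition of the input space on whose pieces such a condition holds.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that examples $(x_t,y_t)_{t\ge1}$ arrive independently from an unknown probability measure $\rho$ on $\X\times\Y$, and that predicting $a\in\R$ for the label $y$ costs a convex loss $\ell(a,y)$. The target of learning is the \emph{Bayes function} $f_\rho$, which minimizes
\[ \Err(f)=\int_{\X\times\Y}\ell(f(x),y)\,d\rho , \]
and a hypothesis $f$ is judged by its \emph{excess risk} $\Rk(f)=\Err(f)-\Err(f_\rho)$. The square loss leads to the conditional mean, the hinge loss to the Bayes classifier, and the pinball loss to a conditional quantile.

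Let $\HK$ be a reproducing kernel Hilbert space (RKHS). A \emph{batch} algorithm, such as the support vector machine (SVM), keeps the first $t$ examples and solves
\begin{equation}\label{eq:svm}
\min_{f\in\HK}\ \frac1t\sum_{i=1}^t\ell(f(x_i),y_i)+\la\|f\|_K^2 .
\end{equation}
An \emph{online} algorithm uses each example once, in an update as cheap as the stochastic subgradient step \cite{KSW}
\begin{equation}\label{eq:sgd}
f_t=f_{t-1}-\gamma_t\big[\ell'(f_{t-1}(x_t),y_t)K_{x_t}+\la_tf_{t-1}\big].
\end{equation}
The question is whether the second kind of algorithm can learn as fast as the first.

For the square loss the answer is well understood. After the work of Smale and Yao \cite{SY}, Tarr\`es and Yao \cite{TY} showed that \eqref{eq:sgd} follows the Tikhonov regularization path and converges almost surely at the capacity-independent batch rates. Dieuleveut and Bach \cite{DB} then showed that averaging the iterates brings the variance down from $1/(\la t)$ to $\N(\la)/t$, where $\N$ is the effective dimension, as long as $\la t\ge1$. These arguments use the linearity of the gradient.

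For nonsmooth losses a polynomial gap has remained. The batch estimator \eqref{eq:svm} benefits from low noise and from fast decay of the spectrum of the kernel, and its rates can approach $1/t$ \cite{BBM,SS,SC}. The analyses of \eqref{eq:sgd} and its variants \cite{YZ,Pegasos,Orabona,LZ} give at best
\begin{equation}\label{eq:slow}
\inf_{u\in\HK}\big\{\Rk(u)+\la\|u\|_K^2\big\}+\frac1{\la t},
\end{equation}
which is of order $t^{-1/2}$ even when $f_\rho\in\HK$. To our knowledge, faster rates have needed extra structure, such as separable data, strong convexity or a smooth risk, or else an algorithm that maintains a matrix \cite{KGE,CLV} or revisits the data \cite{DDMR}.

In this paper we close this gap. For every convex Lipschitz loss that allows clipping, and for every $\rho$, we replace the term $1/(\la t)$ in \eqref{eq:slow}, up to logarithms, by
\begin{equation}\label{eq:fast}
\frac{\N(\la/c)}{ct}+\frac{\N(\la/c)}{\la t^2}.
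\end{equation}
The parameter $c$ measures the curvature of the risk at $f_\rho$, and the bias is adjusted accordingly. The first term in \eqref{eq:fast} is the batch variance. The second is the price of a single pass, and it is absorbed by the first as soon as $\la t\ge c$. For example, if $f_\rho\in\HK$, the noise is low and the eigenvalues decay like $j^{-b}$, the rate improves from $t^{-1/2}$ to $t^{-b/(b+1)}$. The algorithm needs to know none of these quantities.

The closest earlier work concerns acceleration. Jain et al.\ \cite{JKKNS} and Varre and Flammarion \cite{VF} accelerated one-pass least squares, under a fourth moment condition on the design expressed by a \emph{statistical condition number} $\tilde\kappa$. Chen, Ding and Fang \cite{CDF} treated smooth and strongly convex losses by placing such a solver inside an accelerated outer loop, preconditioned by the covariance. We use the same two-loop structure, together with the smoothing of Nesterov \cite{Nesterov}. Their bound does not give our result: it contains the term $\alpha^2\tilde\kappa$, where $\alpha$ is the condition number of the loss, and smoothing to accuracy $\eps$ makes $\alpha$ of order $1/\eps$ at least. Moreover $\tilde\kappa$ can be as large as $1/\la$, and then the inner acceleration gains nothing.

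Two ideas overcome these obstacles. First, we run the inner loop only to constant accuracy. It defines a random linear operator $\hat P$, and we take $(\E\hat P)^{-1}$ as the metric of the outer loop. In this metric the inner loop has no bias at all, and its noise is of a kind that acceleration tolerates \cite{VBS}.

Second, we split the input space into logarithmically many pieces and learn one function on each. The $k$-th piece has mass at most $2^{-k}$, and after reweighting its statistical condition number is about $2^k\N$. Since it is light, its loss can be smoothed $2^k$ times more. The two factors cancel, so every piece costs the same number of examples. The construction draws on known tools: estimating leverage by random projections \cite{SpS}, sampling a Gaussian vector by solving a perturbed linear system \cite{PY}, lowering leverage by reweighting or by removing points \cite{CLMMPS,DV}, the determinant potential of online row sampling \cite{CMP}, and piecewise hypotheses \cite{DKT}. When the data can be stored, leverage sampling is already known to speed up accelerated regression \cite{AKKLNS}.

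Section \ref{sec:main} states the results and their limits. Section \ref{sec:res} constructs the preconditioner in a general Hilbert space, and Section \ref{sec:lev} constructs the partition. Section \ref{sec:upper} proves the oracle inequalities. Section \ref{sec:rates} derives the rates and a matching lower bound. Appendices A and B prove the forms that we need of two standard facts, on hold-out selection and on accelerated gradient descent.

\section{Main Results}\label{sec:main}

\subsection{Notations and Assumptions}
Let $K$ be a measurable kernel on $\X$ with separable RKHS $\HK$, and put $K_x=K(x,\cdot)$. We write $\rho_\X$ for the marginal of $\rho$ on $\X$, called the \emph{design}, and $\|\cdot\|_\rho$ for the norm of $L^2(\rho_\X)$. For a positive operator $B$, let $\|e\|_B^2=\langle e,Be\rangle$. Let $[a]$ be the nearest point to $a$ in $[-1,1]$. The letter $C$ denotes numerical constants that may change from line to line. Our only standing assumption is the following.

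\medskip
\noindent{\bf Normalization Condition.}
(A) $K(x,x)\le1$ for all $x$.

\noindent(B) The loss is measurable, convex and $1$-Lipschitz in $a$, and $\ell([a],y)\le\ell(a,y)$ for all $a,y$.
\medskip

Condition (B) holds for the hinge loss with $y=\pm1$, and for the absolute and pinball losses with $|y|\le1$. It also covers least squares with $|y|\le 1$: take $\ell(a,y)=(a-y)^2/4$ for $|a-y|\le2$, continued linearly.

By (B) we may fix a Bayes function $f_\rho:\X\to[-1,1]$ that minimizes the conditional risk at almost every $x$. For $T\subset\X$ put
\[ \Rk_T(f)=\E\big[\one_T(x)\big(\ell(f(x),y)-\ell(f_\rho(x),y)\big)\big]\ge0,\qquad \Rk=\Rk_\X . \]

The capacity is measured through the covariance operator $L_K=\E[K_x\otimes K_x]$. For $0<\nu\le1$, let
\[ \N(\nu)=1+\tr L_K(L_K+\nu I)^{-1},\qquad
\N_\infty(\nu)=1+\operatorname*{ess\,sup}_x\|K_x\|^2_{(L_K+\nu I)^{-1}} . \]
Then $1\le\N(\nu)\le\N_\infty(\nu)\le2/\nu$. The curvature of the risk is measured by
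\begin{equation}\label{eq:psi}
\psi(c)=\sup_{|f|\le1}\big\{c\|f-f_\rho\|_\rho^2-\Rk(f)\big\}\in[0,4c],
\end{equation}
where $f$ ranges over measurable functions. The \emph{bias} is
\[ \Ap(c,\la)=\psi(c)+\inf_{u\in\HK}\big\{\Rk(u)+c\|u-f_\rho\|_\rho^2+\la\|u\|_K^2\big\}. \]
It is nondecreasing in both variables.

\subsection{First-Order Online Algorithms}
We call an algorithm \emph{first-order online} if, at time $t$, it holds a number of functions and scalars that is polylogarithmic in $t$, and processes $(x_t,y_t)$ as follows.

\noindent(I) It evaluates the stored functions at $x_t$, and computes scalars from these values and from polylogarithmically many values of $\ell(\cdot,y_t)$.

\noindent(II) It replaces each stored function by a linear combination of the stored functions and $K_{x_t}$, and discards the example.

\noindent The value $f_t(x)\in[-1,1]$ of its hypothesis is computed from the values of the stored functions at $x$.

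We say that the algorithm \emph{uses probes} if it may also draw, up to time $t$, polylogarithmically many independent random functions
\[ \zeta=\sum_j g_je_j , \]
where $(e_j)$ is an orthonormal basis of $\HK$ and the $g_j$ are independent standard normal variables. Thus $\zeta$ is a centered Gaussian process with covariance $K$. We set $\zeta(x)=0$ where the series diverges.

\begin{rem}
For the linear kernel on $\R^p$, a probe is a standard Gaussian vector. The memory and the time per example are then $p$ times a power of $\log t$. For a general kernel, functions are stored as expansions on the past inputs, just as in \eqref{eq:sgd}. A step then costs $t$ kernel evaluations and $t$ times a power of $\log t$ arithmetic operations, plus the evaluation of the probes. We count real numbers, not bits.
\end{rem}

\subsection{Main Theorems}
Theorems A and B are oracle inequalities. The first uses only evaluations of the kernel. The second, which is our main result, removes the dependence on $\N_\infty$. Theorem C turns it into rates.

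\begin{thma}[Oracle inequality without probes]
There is a first-order online algorithm, depending only on $K$ and $\ell$, such that for every $\rho$ and every $t\ge2$, with probability at least $1-t^{-2}$,
\[ \Rk(f_t)\le C\inf_{0<\la\le c\le1}\left\{\Ap(c,\la)+(\log t)^{12}\left[\frac{\N(\la/c)}{ct}+\frac{\N_\infty(\la/c)}{\la t^2}\right]\right\}. \]
\end{thma}

\begin{thmb}[Oracle inequality for every design]
There is a first-order online algorithm using probes, depending only on $K$ and $\ell$, such that for every $\rho$ and every $t\ge2$, with probability at least $1-t^{-2}$,
\[ \Rk(f_t)\le C\inf_{0<\la\le c\le1}\left\{\Ap(c,\la)+(\log t)^{12}\left[\frac{\N(\la/c)}{ct}+\frac{\N(\la/c)}{\la t^2}\right]\right\}. \]
\end{thmb}

Both are proved in Section \ref{sec:upper}. We have not tried to reduce the constants or the power of the logarithm.

\begin{rem}
By the Borel--Cantelli lemma, both bounds hold almost surely for all large $t$. In particular $\Rk(f_t)\to0$ almost surely whenever $\HK$ is dense in $L^2(\rho_\X)$. The choice $c=\la$ recovers \eqref{eq:slow}, up to logarithms and an additive $C\la$.
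\end{rem}

\begin{rem}
Take any design on the unit ball of $\R^p$, and suppose that $f_\rho=\langle u,\cdot\rangle$ and that $\psi(c)=0$ for some constant $c$. Up to logarithms, Theorem B gives the excess risk
\[ \frac{p+\|u\|\sqrt p}{t} \]
in nearly linear memory. No condition number appears, and the loss need not be differentiable. The bound \eqref{eq:slow} gives $\|u\|/\sqrt t$.
\end{rem}

To state rates, fix $b\ge1$, $\beta\in(0,1]$, $\theta\in[0,1]$ and $C_0\ge10$. Let $\mathscr P$ be the set of measures $\rho$ with the following properties.

\noindent(i) \emph{Capacity}: $\N(\nu)\le C_0\nu^{-1/b}$ for $0<\nu\le1$.

\noindent(ii) \emph{Noise}: $\|f-f_\rho\|_\rho^2\le C_0\Rk(f)^\theta$ whenever $|f|\le1$.

\noindent(iii) \emph{Approximation}: for each $\eps\in(0,1]$ there is $u\in\HK$ with
\[ \Rk(u)\le C_0\eps,\qquad\|u-f_\rho\|_\rho^2\le C_0\eps^\theta,\qquad\|u\|_K^2\le C_0\eps^{1-1/\beta}. \]

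Condition (ii) always holds with $\theta=0$. For the hinge loss, Tsybakov's condition with exponent $q$ gives $\theta=q/(q+1)$ \cite{SS}. For the pinball loss, a conditional density bounded below near the quantile gives $\theta=1$ \cite{SC11}. Condition (iii) holds with $\beta=1$ if $\|f_\rho\|_K^2\le C_0$. Put
\[ s=\frac1\beta-1+\theta,\qquad\rs=\frac1{2-\theta+s/b},\qquad\ro=\frac2{1+1/\beta+s/b}. \]

\begin{thmc}[Almost-sure rates and optimality]
{\rm(A)} For every $\rho\in\mathscr P$, the algorithm of Theorem B satisfies almost surely
\[ \Rk(f_t)=O\big(t^{-\min(\rs,\ro)}(\log t)^{12}\big). \]
The same bound holds for $\sup_{\rho\in\mathscr P}\E\Rk(f_t)$. The exponent equals $\rs$ exactly when
\begin{equation}\label{eq:easy}
s\,(1-1/b)\le2-\theta .
\end{equation}
{\rm(B)} For the absolute loss and each $b\ge1$, there is a kernel such that, for all $\beta,\theta$ and all large $t$, every estimator $\hat f$ based on $t$ examples satisfies
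\[ \sup_{\rho\in\mathscr P}\E\Rk(\hat f)\ge\tfrac14(16t)^{-\rs}. \]
\end{thmc}

The proof is in Section \ref{sec:rates}.

\begin{rem}
The batch SVM has the exponent $\min(\rs,2\beta/(1+\beta))$; see \cite[Theorem 7.23]{SC} and the discussion after it. The bound \eqref{eq:slow} has the exponent $\beta/(1+\beta)$. Ours is strictly larger than the latter whenever $b>1$ and $s>0$. Condition \eqref{eq:easy} always holds when $\beta=1$, so one pass is as good as the batch SVM whenever $f_\rho\in\HK$. For $\beta=\theta=1$ the rate is $t^{-b/(b+1)}$. In that case Theorem A alone gives $t^{-b/(b+1)}+t^{-2/3}$, up to logarithms, for every design.
\end{rem}

\begin{rem}
For least squares with $L_K^{-r}f_\rho\in L^2(\rho_\X)$ and $r\le1/2$, we have $\theta=1$ and $\beta=2r$. Then \eqref{eq:easy} reads $2r+1/b\ge1$, which is the range where averaged stochastic gradient descent is optimal \cite{DB}. Outside it, that method has the rate $t^{-2r}$ \cite{DB,PRB}. Theorem C gives the faster rate $t^{-4r/(2r+1+1/b)}$, with no fourth moment or embedding condition.
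\end{rem}

\begin{rem}
The results have three limits. First, the bias contains the term $c\|u-f_\rho\|_\rho^2$, which the batch bound does not. By \eqref{eq:psi} it costs only a factor $2$ when $|u|\le1$, but it can be large when every good approximant exceeds $[-1,1]$ by far, as with very large margins. Second, the hypothesis of Theorem B is a clipped kernel expansion on each piece of a partition, and is not an element of $\HK$. Third, probes are cheap when the features are explicit, but not for a kernel that is given only through its values. We do not know whether Theorem B holds without them, nor whether $\ro$ is the best exponent when \eqref{eq:easy} fails.
\end{rem}

\section{Stochastic Approximation of Resolvents in Hilbert Spaces}\label{sec:res}

Let $\phi$ be a random element of a separable Hilbert space $\W$ with $\|\phi\|\le1$. Fix $0<\nu\le1$ and put
\[ B=\E[\phi\otimes\phi]+\nu I . \]
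This operator has an orthonormal basis of eigenvectors, with eigenvalues in $[\nu,2]$. For $\tau\ge1$, we say that $\phi$ is \emph{$\tau$-balanced} if
\[ \Prob\{\|\phi\|_{B^{-1}}^2>\tau\}\le\nu^2 . \]
Since $\|\phi\|^2_{B^{-1}}\le1/\nu$, this implies the fourth moment bound
\begin{equation}\label{eq:fourth}
\E\big[\|\phi\|_{B^{-1}}^2\langle\phi,e\rangle^2\big]\le\tau\E\langle\phi,e\rangle^2+\nu\|e\|^2\le\tau\|e\|_B^2,\qquad e\in\W .
\end{equation}

\subsection{A Random Preconditioner}
Let $\phi_0,\phi_1,\dots$ be independent copies of $\phi$, and set
\[ A_j=\phi_j\otimes\phi_j+\nu I,\qquad\gamma=\frac18,\qquad\eta=\frac1{64\tau},\qquad m=\big\lceil32\sqrt{\tau/\nu}\,\big\rceil . \]
Given $g\in\W$, start from $w_0=p_0=0$ and iterate
\begin{equation}\label{eq:inner}
p_{j+1}=p_j-\eta(A_jw_j-g),\qquad w_{j+1}=w_j+p_{j+1}-\gamma(A_jw_j-g).
\end{equation}
This is a variant of the momentum recursions in \cite{JKKNS,VF}. It defines a random linear operator
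\[ \hat Pg=\frac1m\sum_{j=0}^{m-1}w_j . \]

\begin{thm}\label{thm:res}
Let $\phi$ be $\tau$-balanced, and let $P=\E\hat P$.

{\rm(A)} $P$ is self-adjoint, commutes with $B$, and satisfies $\frac12B^{-1}\preceq P\preceq\frac32B^{-1}$.

{\rm(B)} $\E\|(\hat P-P)g\|_B^2\le3\|g\|_{B^{-1}}^2$ for all $g\in\W$.

{\rm(C)} The adjoint $\hat P^*$ has the same law as $\hat P$.
\end{thm}

\subsection{An Energy Identity}
The mean of \eqref{eq:inner} is governed by the linear map
\[ \Gamma(e,p)=\big(e+p-(\eta+\gamma)Be,\ p-\eta Be\big). \]
We study it with the quadratic form
\[ V(e,p)=\frac1\eta\|p\|_{B^{-1}}^2-\frac\gamma{2\eta}\|p\|^2+\|e\|^2-\langle e,p\rangle . \]

\begin{lem}\label{lem:energy}
For all $e,p\in\W$,
\[ V(e,p)\ge\frac1{4\eta}\|p\|_{B^{-1}}^2+\frac34\|e\|^2,\qquad V(\Gamma(e,p))\le V(e,p)-\gamma\|e\|_B^2 . \]
\end{lem}

\begin{proof}
It suffices to work in one eigendirection of $B$, with eigenvalue $z$. Put $a=\eta z\le1/32$ and $a'=\gamma z\le1/4$. Then
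\[ V(e,p)=\frac{1-a'/2}{a}\,p^2+e^2-ep . \]
The first claim follows from $ep\le p^2/(2a)+ae^2/2$. For the second, let $(e',p')=\Gamma(e,p)$. Then $e'=(1-a-a')e+p$, $p'=p-ae$ and $e'-p'=(1-a')e$. Hence
\begin{align*}
V(e',p')&=\frac{1-a'/2}a(p-ae)^2+(1-a')e\big((1-a-a')e+p\big)\\
&=V(e,p)-a'(2-a'-a/2)e^2 ,
\end{align*}
and $2-a'-a/2\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}
(A) Write $\bar w_j=\E w_j$ and $\bar p_j=\E p_j$. Since $A_j$ is independent of $w_j$,
\[ (\bar w_j-B^{-1}g,\bar p_j)=\Gamma^j(-B^{-1}g,0). \]
So $P$ is a real polynomial in $B$. Let $g$ be an eigenvector with eigenvalue $z$, and identify its multiples with scalars. Put $e_j=\bar w_j-g/z$. Lemma \ref{lem:energy} gives $V(e_j,\bar p_j)\le(g/z)^2$, whence
\[ |e_j|\le\frac2{\sqrt3}\frac{|g|}z,\qquad|\bar p_m|\le2\sqrt{\eta z}\,\frac{|g|}z . \]
Since $\bar p_m=-\eta z\sum_{j<m}e_j$,
\[ \Big|Pg-\frac gz\Big|=\Big|\frac1m\sum_{j<m}e_j\Big|\le\frac{2}{m\sqrt{\eta\nu}}\frac{|g|}z\le\frac{|g|}{2z}. \]
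This proves (A). Summing over eigendirections, and using $(1+2/\sqrt3)^2\le5$, we also get
\begin{equation}\label{eq:mean}
\|\bar w_j\|_B^2\le5\|g\|_{B^{-1}}^2\qquad\text{for all }g\in\W .
\end{equation}

(B) Let $\tilde w_j=w_j-\bar w_j$ and $\tilde p_j=p_j-\bar p_j$. Then
\[ (\tilde w_{j+1},\tilde p_{j+1})=\Gamma(\tilde w_j,\tilde p_j)-\big((\eta+\gamma)\xi_j,\eta\xi_j\big), \]
where $\xi_j=(A_j-B)w_j$ is a martingale difference. We have $\E\|\xi_j\|^2\le\E\|w_j\|_B^2$, and \eqref{eq:fourth} gives $\E\|\xi_j\|_{B^{-1}}^2\le\tau\E\|w_j\|_B^2$. Therefore
\[ \E V\big((\eta+\gamma)\xi_j,\eta\xi_j\big)\le\big(\eta\tau+\gamma(\eta+\gamma)\big)\E\|w_j\|_B^2\le\frac\gamma3\E\|w_j\|_B^2 . \]
The cross term in $V$ has mean zero. By Lemma \ref{lem:energy},
\[ 0\le\E V(\tilde w_m,\tilde p_m)\le\sum_{j<m}\Big(-\gamma\E\|\tilde w_j\|_B^2+\frac\gamma3\big(\|\bar w_j\|_B^2+\E\|\tilde w_j\|_B^2\big)\Big). \]
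With \eqref{eq:mean} this gives $\sum_{j<m}\E\|\tilde w_j\|_B^2\le\frac52m\|g\|_{B^{-1}}^2$. Jensen's inequality yields (B).

(C) Put $\kappa_i=\gamma+\eta i$. Summing \eqref{eq:inner} gives $w_j=\sum_{i<j}\kappa_{j-i}(g-A_iw_i)$. By repeated substitution,
\[ m\hat P=\sum_{q\ge0}(-1)^q\sum_{0\le j_0<\dots<j_{q+1}<m}\kappa_{j_{q+1}-j_q}\cdots\kappa_{j_1-j_0}\,A_{j_q}\cdots A_{j_1}. \]
The change of indices $j\mapsto m-1-j$ shows that $\hat P^*$ is the operator $\hat P$ built from the reversed sequence $\phi_{m-1},\dots,\phi_0$. That sequence has the same law. \qed

\section{Estimates of Leverage and Partition of the Input Space}\label{sec:lev}

Fix $0<\nu\le1/2$. A \emph{weight} is a measurable function $\om:\X\to[0,1]$. We apply Section \ref{sec:res} with $\W=\HK$ and $\phi=\sqrt{\om(x)}K_x$, and write
\[ B_\om=\E[\om(x)K_x\otimes K_x]+\nu I,\qquad\sigma_\om(x)=\|K_x\|_{B_\om^{-1}}^2 . \]
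We call $\sigma_\om$ the \emph{leverage}. The weight $\om$ is $\tau$-balanced if $\rho_\X\{\om\sigma_\om>\tau\}\le\nu^2$.

We will use three elementary facts. The leverage decreases when $\om$ increases. It is at most $1/\nu$, so every weight is $(1/\nu)$-balanced. Finally, since $B_\om\preceq L_K+\nu I$,
\begin{equation}\label{eq:trace}
\E[\om\sigma_\om]=\tr(I-\nu B_\om^{-1})\le\N(\nu)-1 .
\end{equation}

The recursion \eqref{eq:inner} now uses
\[ A_jw=\om(x_j)w(x_j)K_{x_j}+\nu w . \]
It is therefore of the form (I)--(II), provided that $\om$ is computed from stored functions. It also makes sense for functions outside $\HK$, such as probes.

\subsection{Estimating the Leverage}

\begin{lem}\label{lem:probe}
Let $\om$ be $\tau$-balanced with $1\le\tau\le1/\nu$, and let $0<\delta\le1/2$. From $C\sqrt{\tau/\nu}\log(1/\delta)$ examples and $C\log(1/\delta)$ probes, one can build a function $\hat\sigma$, computed from $C\log(1/\delta)$ stored functions, such that with probability at least $1-\delta$,
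\begin{equation}\label{eq:est}
\sigma_\om(x)\le\hat\sigma(x)\le2^{16}\sigma_\om(x)
\end{equation}
outside a set of $\rho_\X$-measure at most $\delta$.
\end{lem}

\begin{proof}
Write $B=B_\om$. Take a probe $\zeta$, a further $n=\lceil400\tau\rceil$ copies $\phi_i$ of $\phi$, and independent standard normal variables $g_i$. Let $\bar P$ be the average of $4800$ independent copies of $\hat P$, built from new examples. Put
\[ v=\bar P\Big(\sqrt\nu\,\zeta+\frac1{\sqrt n}\sum_{i=1}^ng_i\phi_i\Big). \]
This uses $C\sqrt{\tau/\nu}$ examples, because $\tau\le\sqrt{\tau/\nu}$.

Fix $x$, and write $\sigma=\sigma_\om(x)$ and $e=\bar P^*K_x$. The function $e$ is a finite combination $\sum_i\alpha_iK_{x'_i}$, and $(\bar Pw)(x)=\sum_i\alpha_iw(x'_i)$ for every function $w$. Hence, given the examples, $v(x)$ is centered Gaussian with variance
\[ \Sigma=\nu\|e\|_K^2+\frac1n\sum_{i=1}^n\langle\phi_i,e\rangle^2 . \]
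We bound $v(x)^2$ in three steps.

By Theorem \ref{thm:res}(B),(C) and Markov's inequality, $\|e-PK_x\|_B^2\le\sigma/16$ with probability at least $0.99$. By Theorem \ref{thm:res}(A), we then have $\sigma/16\le\|e\|_B^2\le49\sigma/16$.

Given $e$, the variable $\Sigma$ has mean $\|e\|_B^2$. Its variance is at most $\tau\|e\|_B^4/n$, by \eqref{eq:fourth} and the bound $\langle\phi,e\rangle^2\le\|\phi\|_{B^{-1}}^2\|e\|_B^2$. So $\frac12\|e\|_B^2\le\Sigma\le\frac32\|e\|_B^2$ with probability at least $0.99$.

Finally, a standard normal variable has modulus in $[1/8,2]$ with probability at least $0.85$. Altogether,
\[ \Prob\{2^{-11}\sigma\le v(x)^2\le2^5\sigma\}\ge3/4 . \]

Let $\hat\sigma$ be $2^{11}$ times the pointwise median of $Q$ independent copies of $v^2$, where $Q$ is the least odd integer with $Q\ge16\log(1/\delta)$. By Hoeffding's inequality, \eqref{eq:est} fails at a given $x$ with probability at most $e^{-Q/8}\le\delta^2$. Fubini's theorem and Markov's inequality finish the proof.
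\end{proof}

\subsection{Balanced Weights}
Lowering the weight of the points of high leverage can raise the leverage of other points. We avoid this by building the weight upwards from zero, so that leverage only decreases.

Let $J=2\lceil\log_2(1/\nu)\rceil$ and $1\le\tau\le1/\nu$. Start from $\om_0=0$. For $j=0,\dots,J$, apply the procedure of Lemma \ref{lem:probe} to $\om_j$ and call the result $\hat\sigma_j$. Define
\[ \om_{j+1}=\om_j+\frac1{2J}\min\Big(1,\frac\tau{\hat\sigma_j}\Big)\quad(j<J), \]
and finally
\[ S=\{\hat\sigma_J\le2^{16}\tau\},\qquad\om=\om_J+\tfrac12\one_S . \]
Then $\om$ is a weight and $\one_S\le2\om$.

\begin{lem}\label{lem:weight}
Suppose that $(J+1)\delta\le\nu^2$. With probability at least $1-(J+1)\delta$, the weight $\om$ is $2^{16}\tau$-balanced and
\[ \rho_\X(\X\setminus S)\le\frac{2^{20}J\N(\nu)}\tau+(J+1)\delta . \]
\end{lem}

\begin{proof}
Write $\sigma_j$ and $B_j$ for the leverage and the operator of $\om_j$. Let $G_j$ be the set on which $\hat\sigma_0,\dots,\hat\sigma_{j-1}$ all satisfy \eqref{eq:est}. On $G_j$ we have $\hat\sigma_i\ge\sigma_i\ge\sigma_j$ for $i<j$, so that
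\begin{equation}\label{eq:bal}
\om_j\sigma_j\le\tau/2 .
\end{equation}
If $\rho_\X(G_j)\ge1-j\delta$, then $\om_j$ is $\tau$-balanced and Lemma \ref{lem:probe} applies to it. By induction, $\rho_\X(G_{J+1})\ge1-(J+1)\delta$ with probability at least $1-(J+1)\delta$. Assume that this event holds.

On $G_{J+1}$, \eqref{eq:bal} gives
\[ \om\sigma_\om\le\om_J\sigma_J+\tfrac12\one_S\hat\sigma_J\le2^{16}\tau , \]
which is the first claim.

Now let $x\in G_{J+1}\setminus S$. Then $\sigma_J(x)>\tau$, and so
\[ 1/\nu\ge\sigma_0(x)\ge\dots\ge\sigma_J(x)>\tau\ge1 . \]
At most $J/2$ of these steps divide the leverage by more than $2$. At each of the other steps,
\[ (\om_{j+1}-\om_j)\sigma_{j+1}=\frac{\tau\sigma_{j+1}}{2J\hat\sigma_j}\ge\frac\tau{2^{18}J}\qquad\text{at }x . \]
Thus the nonnegative function $Z=\sum_{j<J}(\om_{j+1}-\om_j)\sigma_{j+1}$ is at least $2^{-19}\tau$ on $G_{J+1}\setminus S$.

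On the other hand, the inequality $1-z\le-\log z$ gives
\[ \E Z=\sum_{j<J}\tr\big(I-B_{j+1}^{-1}B_j\big)\le\log\det(B_J/\nu)\le\log\det(I+L_K/\nu). \]
These are Fredholm determinants of trace-class perturbations of $I$. For $0\le z\le1/\nu$ we have
\[ \log(1+z)\le\frac z{1+z}\big(1+\log(1+z)\big)\le\frac{2Jz}{1+z}. \]
Hence $\E Z\le2J\N(\nu)$, and Markov's inequality gives the second claim.
\end{proof}

\subsection{Balanced Partitions}
Let $D\ge1$ and $\eps=2^{-k_0}$ with $k_0\ge1$. A \emph{$(D,\eps)$-partition} consists of disjoint sets $T_k$ and weights $\om^{(k)}$, for $0\le k<k_0$, such that

\noindent(a) $\rho_\X(T_k)\le2^{-k}$, and the complement of $\bigcup_kT_k$ has measure at most $\eps$;

\noindent(b) $\one_{T_k}\le2\om^{(k)}$, and $\om^{(k)}$ is $2^kD$-balanced.

If $D\ge\N_\infty(\nu)$, there is a \emph{trivial partition}: $T_0=\X$ and $\om^{(0)}=1$, with all other sets and weights equal to zero. In general, $D$ can be taken of the order of $\N(\nu)$, up to a logarithm.

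\begin{prop}\label{prop:part}
Let $d\ge\N(\nu)$ and $D=2^{38}Jd$. There is a first-order procedure using probes that reads at most
\[ C\Big(\log\frac1{\nu\eps}\Big)^3\sqrt{\frac D{\nu\eps}} \]
examples, stores $C(\log\frac1{\nu\eps})^3$ functions, and returns a $(D,\eps)$-partition with probability at least $7/8$.
\end{prop}

\begin{proof}
Put $\tau_k=2^{k+22}Jd$ and $\delta=\nu^2\eps/(4J+4)$. If $\tau_k>1/\nu$, take $S_k=\X$ and $\om^{(k)}=1$. Otherwise let $S_k$ and $\om^{(k)}$ be given by Lemma \ref{lem:weight} with $\tau=\tau_k$.

All these constructions succeed, except with probability at most $k_0\eps/4\le1/8$. In that case $\om^{(k)}$ is $2^kD$-balanced and
\[ \rho_\X(\X\setminus S_k)\le2^{-k-2}+\eps/4\le2^{-k-1}. \]
The sets $T_k=S_k\setminus\bigcup_{i<k}S_i$ then satisfy (a) and (b). The cost is that of at most $k_0(J+1)$ uses of Lemma \ref{lem:probe}, each with $\tau\le D/\eps$.
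\end{proof}

\section{Upper Bounds for the Excess Risk}\label{sec:upper}

We learn along a path of regularized problems. Each of them penalizes both the RKHS norm and the $L^2$ distance to the previous hypothesis. There are four sources of error.

\noindent(A) The \emph{initial error} is forgotten at the accelerated rate. This produces the term $\N/(\la t^2)$.

\noindent(B) The \emph{sample error} is measured in the preconditioned norm. This produces the term $\N/(ct)$.

\noindent(C) The \emph{smoothing error} on a piece is the mass of the piece times the smoothing width.

\noindent(D) The \emph{approximation error} is $\Ap(c,\la)$, together with the distance to the previous hypothesis, which contracts along the path.

Throughout, $0<\nu\le1/2$ and $\eps=2^{-k_0}\le1/2$.

\subsection{Initial Error and Sample Error}
For $0<\mu\le1$, define the smoothed loss
\[ \ell_\mu(a,y)=\frac1{2\mu}\int_{-\mu}^\mu\ell(a+z,y)\,dz,\qquad\ell_\mu'(a,y)=\frac{\ell(a+\mu,y)-\ell(a-\mu,y)}{2\mu}. \]
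It is convex, and $\ell\le\ell_\mu\le\ell+\mu/2$. Its derivative is bounded by $1$ and is $(1/\mu)$-Lipschitz.

Fix a weight $\om$, a set $T$ with $\one_T\le2\om$, a function $h:\X\to[-1,1]$, and $0<\alpha\le1$. For $f\in\HK$ let
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(f)={}&\E\big[\one_T(x)\big(\ell_\mu(f(x),y)-\ell(f_\rho(x),y)\big)\big]\\
&+\frac\alpha2\Big(\E\big[\om(f-h)^2\big]+\nu\|f\|_K^2\Big).
\end{split}
\end{equation}
The first term is at least $\Rk_T(f)\ge0$. Write $\Phi^*=\min\Phi$.

\begin{thm}[One piece]\label{thm:piece}
Let $\om$ be $\tau$-balanced with $1\le\tau\le1/\nu$, and let $d\ge\N(\nu)$. There is a first-order procedure that stores $O(1)$ further functions, reads at most
\[ Ck_0\left(\sqrt{\frac\tau{\alpha\nu\mu}}+\frac d{\alpha\eps}\right) \]
examples, and returns $\hat f\in\HK$ with $\E\Phi(\hat f)\le\frac54\Phi^*+2\eps$.
\end{thm}

\begin{proof}
Write $B=B_\om$ and $\sigma=\sigma_\om$, and let $P$ be as in Theorem \ref{thm:res}. Since $\one_T\le2\om$ and $\alpha\le1/\mu$,
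\[ \frac\alpha2\|e\|_B^2\le\Phi(f+e)-\Phi(f)-\langle\nabla\Phi(f),e\rangle\le\frac3{2\mu}\|e\|_B^2 . \]
Give $\HK$ the norm $\|\cdot\|_{P^{-1}}$, and recall that $\frac23B\preceq P^{-1}\preceq2B$. In this norm $\Phi$ is $(\alpha/2)$-strongly convex and $(9/(2\mu))$-smooth. Its gradient is $P\nabla\Phi$, whose norm is $\|\nabla\Phi\|_P$.

We estimate this gradient at $f$ by $G=\hat P\hat g$. Here
\[ \hat g=\frac1n\sum_{i=1}^n\Big[\one_T(x_i)\ell_\mu'(f(x_i),y_i)+\alpha\om(x_i)\big(f(x_i)-h(x_i)\big)\Big]K_{x_i}+\alpha\nu f \]
is built from $n\ge8\tau$ new examples, and $\hat P$ from the next $m$ examples. By independence, $\E G=P\nabla\Phi(f)$ exactly.

To bound the second moment of $G$, note first that $\E[\one_T\sigma]\le2(d-1)$ by \eqref{eq:trace}. Next, separate the set $\{\om\sigma>\tau\}$, which has measure at most $\nu^2$. On it $\sigma\le1/\nu$ and $(f-h)^2\le2\|f\|_K^2+2$. Hence
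\[ \E\big[\om^2(f-h)^2\sigma\big]\le\tau\E\big[\om(f-h)^2\big]+2\nu\|f\|_K^2+2\le\frac{4\tau}\alpha\Phi(f)+2 . \]
It follows that
\[ \E\|\hat g-\nabla\Phi(f)\|_{B^{-1}}^2\le\frac{4d+8\alpha\tau\Phi(f)}n\le\frac{4d}n+\alpha\Phi^*+\|\nabla\Phi(f)\|_P^2 , \]
where the last step uses $n\ge8\tau$ and strong convexity. Also $\|\nabla\Phi(f)\|_{B^{-1}}^2\le2\|\nabla\Phi(f)\|_P^2$. Theorem \ref{thm:res} now gives
\[ \E\|G\|_{P^{-1}}^2\le2\Big(\frac94+3\Big)\E\|\hat g\|_{B^{-1}}^2\le33\|\nabla\Phi(f)\|_P^2+\frac{44d}n+11\alpha\Phi^* . \]

Apply Lemma \ref{lem:acc} in this norm, with $M=33$ and hence $q=\sqrt{\alpha\mu}/99$. The iteration \eqref{eq:outer} only forms linear combinations with $G$, so it does not require knowledge of $P$. Since $\Phi(0)\le2$, the output after $j$ steps satisfies
\[ \E\Phi(\hat f)\le\Phi^*+4(1-q)^j+\frac{88qd}{\alpha n}+22q\Phi^* . \]
Choose
\[ j=\Big\lceil\frac1q\log\frac4\eps\Big\rceil,\qquad n=\Big\lceil8\tau+\frac{88qd}{\alpha\eps}\Big\rceil . \]
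As $22q\le1/4$, this gives the claimed bound. The number of examples is $j(n+m)$, and $\tau\le\sqrt{\tau/\nu}$.
\end{proof}

\subsection{Smoothing Error and Approximation Error}
Fix $0<c\le1$ and a $(D,\eps)$-partition. On the $k$-th piece we use
\[ \alpha=\frac c{4k_0},\qquad\mu_k=2^k\eps,\qquad\tau_k=\min(2^kD,1/\nu). \]
The width $\mu_k$ is chosen so that both
\begin{equation}\label{eq:cancel}
\mu_k\,\rho_\X(T_k)\le\eps\qquad\text{and}\qquad\tau_k/\mu_k\le D/\eps .
\end{equation}
The first inequality controls the smoothing error and the second controls the cost.

Given $h$, let $\Phi_k$ be the function \eqref{eq:Phi} for $(T_k,\om^{(k)},\mu_k)$, and let $\hat f_k$ be the output of Theorem \ref{thm:piece}. One \emph{round} replaces $h$ by
\[ h^+=\sum_{k<k_0}\one_{T_k}[\hat f_k]. \]

\begin{thm}[Tuned algorithm]\label{thm:tuned}
Let $d\ge\N(\nu)$, and let $\hat h$ be the result of $k_0$ rounds started from $h=0$. Then
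\[ \E\Rk(\hat h)\le3\Ap(c,c\nu)+9k_0\eps , \]
and the number of examples read is at most
\[ Ck_0^4\left(\sqrt{\frac D{c\nu\eps}}+\frac d{c\eps}\right). \]
\end{thm}

\begin{proof}
Clipping does not increase the loss, and predicting $0$ outside the pieces costs at most $\eps$. So
\[ \Rk(h^+)\le\eps+\sum_k\Phi_k(\hat f_k). \]
For any $u\in\HK$, the first inequality in \eqref{eq:cancel} gives
\[ \sum_k\Phi_k^*\le\sum_k\Phi_k(u)\le\Rk(u)+\frac{k_0\eps}2+\frac c8\|u-h\|_\rho^2+\frac{c\nu}8\|u\|_K^2 . \]
Since $|h|\le1$, \eqref{eq:psi} gives
\[ \frac c8\|u-h\|_\rho^2\le\frac c4\|u-f_\rho\|_\rho^2+\frac14\big(\Rk(h)+\psi(c)\big). \]
Take the infimum over $u$ and apply Theorem \ref{thm:piece}. We obtain
\[ \E[\Rk(h^+)\mid h]\le\frac12\Rk(h)+\frac54\Ap(c,c\nu)+4k_0\eps . \]
Iterating $k_0$ times from $\Rk(0)\le1$ proves the first claim. The second follows from \eqref{eq:cancel}, since Theorem \ref{thm:piece} is used $k_0^2$ times.
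\end{proof}

\subsection{Proof of Theorems A and B}
It remains to choose the parameters from the data and to raise the confidence.

\medskip\noindent\emph{The algorithm.}
Divide time into epochs $(2n,4n]$, for $n=1,2,4,\dots$. In each epoch, cut the first $n$ examples into $R=\lceil4\log(12n)\rceil$ blocks of length $\lfloor n/R\rfloor$.

On each block, run the tuned algorithm in parallel for all $c,\nu,\eps,d$ that are powers of two in $[n^{-3},n^3]$ and satisfy $c\le1$, $\nu\le1/2$, $\eps\le1/2$ and $d\ge1$. For Theorem A, use the trivial partition, and let $D\ge1$ range over the same grid. For Theorem B, first build a partition by Proposition \ref{prop:part}. The length of a run is determined by its parameters, and we omit the runs that do not fit in a block.

The outputs, together with the zero function, form a list of candidates with values in $[-1,1]$. Select the one with the least empirical risk on the last $n$ examples of the epoch. Let $f_t$ be the function selected in the last completed epoch, or $0$ if there is none. For that epoch, $t/8<n\le t/4$. There are $O(\log^6n)$ candidates, each described by $O(\log^3n)$ functions, so the algorithm is first-order online.

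\medskip\noindent\emph{The bound.}
Let $\N_*$ stand for $\N_\infty$ in Theorem A and for $\N$ in Theorem B. Fix a pair $(c,\la)$ that achieves the infimum up to a factor $2$, and put
\[ \Xi=\frac{\N(\la/c)}{ct}+\frac{\N_*(\la/c)}{\la t^2}\ge\frac1t . \]
Let $\eps$ be the power of two in $[C_1\Xi\log^{11}t,\ 2C_1\Xi\log^{11}t)$, where $C_1$ is a large numerical constant. Since $\Rk(f_t)\le2$ always, we may assume that $t$ is large and that $\eps\le1/2$. Then $\Xi\le1$, which forces $c\ge1/t$, $\la\ge t^{-2}$ and $\N_*(\la/c)\le t^2$.

Choose powers of two $c'\in(c/2,c]$ and $\nu\in(\la/(4c),\la/(2c)]$. Then
\[ \Ap(c',c'\nu)\le\Ap(c,\la),\qquad\N(\nu)\le4\N(\la/c),\qquad\N_*(\nu)\le4\N_*(\la/c). \]
Let $d$ be the least power of two that is at least $\N(\nu)$. In Theorem A, choose $D$ from $\N_\infty(\nu)$ in the same way. These parameters belong to the grid. In both theorems,
\[ \frac d{c'}\le Ct\,\Xi,\qquad\frac D{c'\nu}\le Ct^2\,\Xi\log t . \]
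By Proposition \ref{prop:part} and Theorem \ref{thm:tuned}, the corresponding run reads at most
\[ Ct\log^4t\left(\sqrt{\frac{\Xi\log t}\eps}+\frac\Xi\eps\right)\le\frac{Ct}{\sqrt{C_1}\,\log t} \]
examples. So it fits in a block if $C_1$ is large enough.

By Markov's inequality, on each block this run returns a candidate with
\[ \Rk\le6\Ap(c,\la)+18k_0\eps \]
with probability at least $\frac78\cdot\frac12\ge\frac25$. The blocks are independent, so no such candidate appears with probability at most $(3/5)^R\le(12n)^{-2}$.

Now apply Lemma \ref{lem:hold} with $\delta=(12n)^{-2}$, conditionally on the candidates. With probability at least $1-2(12n)^{-2}\ge1-t^{-2}$,
\[ \Rk(f_t)\le18\Ap(c,\la)+54k_0\eps+2\psi(c)+\frac{C\log t}{ct}\le C\big(\Ap(c,\la)+\Xi\log^{12}t\big). \]
This proves both theorems. \qed

\section{Rates of Convergence and Lower Bounds}\label{sec:rates}

\subsection{Proof of Theorem C(A)}
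For $\eps\in(0,1]$, take $c=\eps^{1-\theta}/C_0$ and $\la=\eps^{1/\beta}/C_0$. Then $\la/c=\eps^s\le1$. By (ii),
\[ \psi(c)\le\sup_{z\ge0}\big(\eps^{1-\theta}z^\theta-z\big)\le\eps . \]
By (iii), it follows that $\Ap(c,\la)\le(C_0+3)\eps$. By (i),
\[ \frac{\N(\la/c)}{ct}\le C_0^2\,\eps\,\frac{\eps^{-1/\rs}}t,\qquad\frac{\N(\la/c)}{\la t^2}\le C_0^2\,\eps\,\frac{\eps^{-2/\ro}}{t^2}. \]
Both are at most $C_0^2\eps$ when $\eps=t^{-\min(\rs,\ro)}$.

Theorem B and the Borel--Cantelli lemma give the almost-sure rate. The bound in expectation follows because $\Rk(f_t)\le2$ and the exceptional event has probability at most $t^{-2}$. Finally $1+1/\beta=s+2-\theta$, so $\rs\le\ro$ is equivalent to \eqref{eq:easy}. \qed

\subsection{Proof of Theorem C(B)}
Let $\X$ be the disjoint union of sets $\X_d$ of size $d$, for $d\ge1$. Let $K(x,x)=d^{1-b}$ on $\X_d$, and $K(x,x')=0$ for $x\ne x'$. Put
\[ \eps=(16t)^{-\rs},\qquad d=\lfloor\eps^{-s/b}\rfloor,\qquad y_0=\eps^{\theta/2},\qquad\Delta=\eps^{1-\theta/2}. \]
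For large $t$ we have $\Delta\le1/2$. For $v\in\{-1,1\}^{\X_d}$, define $\rho_v$ as follows: $x$ is uniform on $\X_d$, and $y=\pm v_xy_0$ with probabilities $(1\pm\Delta)/2$.

Then $f_\rho(x)=v_xy_0$. Let $\bar a$ be the nearest point to $a$ in $[-y_0,y_0]$. The conditional excess risk of predicting $a$ at $x$ is
\begin{equation}\label{eq:cond}
\Delta\,|\bar a-v_xy_0|+|a-\bar a| .
\end{equation}

We check that $\rho_v\in\mathscr P$. The operator $L_K$ has $d$ nonzero eigenvalues, all equal to $d^{-b}$. So
\[ \N(\nu)\le1+\min(d,d^{1-b}/\nu)\le2\nu^{-1/b}, \]
which is (i). For $|f|\le1$, \eqref{eq:cond} gives
\begin{align*}
\|f-f_\rho\|_\rho^2&\le2\|\bar f-f_\rho\|_\rho^2+2\|f-\bar f\|_\rho^2\\
&\le8\min\big(\eps^\theta,\eps^{\theta-1}\Rk(f)\big)+2\min\big(1,\Rk(f)\big)\le10\,\Rk(f)^\theta ,
\end{align*}
which is (ii). For (iii) at a level $\eps'\ge\eps$, take $u=0$, for which $\Rk(u)=\eps$ and $\|u-f_\rho\|_\rho^2=\eps^\theta$. At a level $\eps'<\eps$, take $u=f_\rho$, for which $\|u\|_K^2=\eps^\theta d^b\le\eps^{1-1/\beta}$.

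We conclude by Assouad's argument. If $v$ and $v'$ differ in one coordinate, the Kullback--Leibler divergence between the two laws of the sample is
\[ \frac td\,\Delta\log\frac{1+\Delta}{1-\Delta}\le\frac{4t\Delta^2}d\le8t\,\eps^{1/\rs}=\frac12 . \]
By Pinsker's inequality, their total variation distance is at most $1/2$. So for uniformly random $v$ and each $x\in\X_d$, any estimator has $v_x\hat f(x)\le0$ with probability at least $1/4$. On that event \eqref{eq:cond} is at least $\Delta y_0=\eps$. Averaging over $x$ gives the bound $\eps/4$. \qed

\section*{Appendix A: A Probabilistic Inequality}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}\setcounter{thm}{0}

The following is the usual bound for hold-out selection (compare \cite[Chapter 7]{SC}), written in terms of $\psi$.

\begin{lem}\label{lem:hold}
Let $h_1,\dots,h_M$ be functions with values in $[-1,1]$, and let $\hat h$ minimize the empirical risk among them on $n$ independent examples. For each $c\in(0,1]$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
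\[ \Rk(\hat h)\le3\min_i\Rk(h_i)+2\psi(c)+\frac{16\log(2M/\delta)}{cn}. \]
\end{lem}

\begin{proof}
Put $z=\log(2M/\delta)$ and $Z_i=\ell(h_i(x),y)-\ell(f_\rho(x),y)$. Then $|Z_i-\E Z_i|\le4$, and $c\,\E Z_i^2\le\Rk(h_i)+\psi(c)$ by \eqref{eq:psi}. By Bernstein's inequality and a union bound, with probability at least $1-\delta$ the empirical means $\bar Z_i$ satisfy, for all $i$,
\[ |\bar Z_i-\Rk(h_i)|\le\sqrt{\frac{2z\E Z_i^2}n}+\frac{8z}{3n}\le\frac{\Rk(h_i)+\psi(c)}2+\frac{4z}{cn}. \]
Apply this to $\hat h$ and to the best $h_i$, and use that $\hat h$ minimizes $\bar Z_i$.
\end{proof}

\section*{Appendix B: Acceleration with Noisy Gradients}
\renewcommand{\thesection}{B}
\setcounter{equation}{0}\setcounter{thm}{0}

The next lemma is essentially due to Vaswani, Bach and Schmidt \cite{VBS}. We give a proof for completeness.

Let $\Phi$ be $a$-strongly convex and $\Lambda$-smooth on a Hilbert space, with minimizer $f^*$ and minimum $\Phi^*$. Suppose that at any point $w$ we can draw, independently of the past, a vector $G$ with
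\[ \E G=\nabla\Phi(w),\qquad\E\|G\|^2\le M\|\nabla\Phi(w)\|^2+\Sigma , \]
where $M\ge1$. Put $\eta=1/(M\Lambda)$ and $q=M^{-1}\sqrt{a/\Lambda}$. Starting from $f=v=0$, repeat
\begin{equation}\label{eq:outer}
w=\frac{f+qv}{1+q},\qquad f^+=w-\eta G,\qquad v^+=(1-q)v+qw-\frac qaG ,
\end{equation}
where $G$ is drawn at $w$.

\begin{lem}\label{lem:acc}
After $j$ steps,
\[ \E\Phi(f)-\Phi^*\le2(1-q)^j\big(\Phi(0)-\Phi^*\big)+\frac{q\Sigma}a . \]
\end{lem}

\begin{proof}
Let $W=\Phi(f)-\Phi^*+\frac a2\|v-f^*\|^2$. Condition on the past, write $g=\nabla\Phi(w)$, and note that $q^2/a=\eta/M$. By smoothness,
\[ \E\Phi(f^+)\le\Phi(w)-\frac\eta2\|g\|^2+\frac{q^2\Sigma}{2a}. \]
Since $q(v-w)=w-f$, expanding the square and using convexity of the norm gives
\begin{align*}
\frac a2\E\|v^+-f^*\|^2\le{}&\frac a2\Big((1-q)\|v-f^*\|^2+q\|w-f^*\|^2\Big)+\frac\eta2\|g\|^2+\frac{q^2\Sigma}{2a}\\
&-(1-q)\langle g,w-f\rangle-q\langle g,w-f^*\rangle .
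\end{align*}
By convexity and strong convexity,
\[ \langle g,w-f\rangle\ge\Phi(w)-\Phi(f),\qquad\langle g,w-f^*\rangle\ge\Phi(w)-\Phi^*+\frac a2\|w-f^*\|^2 . \]
Adding these bounds gives $\E W^+\le(1-q)W+q^2\Sigma/a$. Initially $W\le2(\Phi(0)-\Phi^*)$, and the claim follows by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKLNS} N. Agarwal, S. Kakade, R. Kidambi, Y. T. Lee, P. Netrapalli and A. Sidford, Leverage score sampling for faster accelerated regression and ERM, arXiv:1711.08426.

\bibitem{BBM} P. Bartlett, O. Bousquet and S. Mendelson, Local Rademacher complexities, \emph{Ann. Statist.} 33 (2005).

\bibitem{CLV} D. Calandriello, A. Lazaric and M. Valko, Second-order kernel online convex optimization with adaptive sketching, \emph{ICML} (2017).

\bibitem{CDF} Q. Chen, S. Ding and C. Fang, Accelerating single-pass SGD for generalized linear prediction, arXiv:2603.01951.

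\bibitem{CLMMPS} M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford, Uniform sampling for matrix approximation, \emph{ITCS} (2015).

\bibitem{CMP} M. Cohen, C. Musco and J. Pachocki, Online row sampling, \emph{APPROX/RANDOM} (2016).

\bibitem{DDMR} A. Della Vecchia, E. De Vito, J. Mourtada and L. Rosasco, The Nystr\"om method for convex loss functions, arXiv:2006.10016.

\bibitem{DKT} I. Diakonikolas, D. Kane and C. Tzamos, Forster decomposition and learning halfspaces with noise, \emph{NeurIPS} (2021).

\bibitem{DB} A. Dieuleveut and F. Bach, Nonparametric stochastic approximation with large step-sizes, \emph{Ann. Statist.} 44 (2016).

\bibitem{DV} J. Dunagan and S. Vempala, Optimal outlier removal in high-dimensional spaces, \emph{J. Comput. System Sci.} 68 (2004).

\bibitem{JKKNS} P. Jain, S. Kakade, R. Kidambi, P. Netrapalli and A. Sidford, Accelerating stochastic gradient descent for least squares regression, \emph{COLT} (2018).

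\bibitem{KSW} J. Kivinen, A. Smola and R. Williamson, Online learning with kernels, \emph{IEEE Trans. Signal Process.} 52 (2004).

\bibitem{KGE} W. Koolen, P. Gr\"unwald and T. van Erven, Combining adversarial guarantees and stochastic fast rates in online learning, \emph{NIPS} (2016).

\bibitem{LZ} J. Lin and D.-X. Zhou, Online learning algorithms can converge comparably fast as batch learning, \emph{IEEE Trans. Neural Netw. Learn. Syst.} 29 (2018).

\bibitem{Nesterov} Yu. Nesterov, Smooth minimization of non-smooth functions, \emph{Math. Program.} 103 (2005).

\bibitem{Orabona} F. Orabona, Simultaneous model selection and optimization through parameter-free stochastic learning, \emph{NIPS} (2014).

\bibitem{PY} G. Papandreou and A. Yuille, Gaussian sampling by local perturbations, \emph{NIPS} (2010).

\bibitem{PRB} L. Pillaud-Vivien, A. Rudi and F. Bach, Statistical optimality of stochastic gradient descent on hard learning problems through multiple passes, \emph{NeurIPS} (2018).

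\bibitem{Pegasos} S. Shalev-Shwartz, Y. Singer, N. Srebro and A. Cotter, Pegasos: primal estimated sub-gradient solver for SVM, \emph{Math. Program.} 127 (2011).

\bibitem{SY} S. Smale and Y. Yao, Online learning algorithms, \emph{Found. Comput. Math.} 6 (2006).

\bibitem{SpS} D. Spielman and N. Srivastava, Graph sparsification by effective resistances, \emph{SIAM J. Comput.} 40 (2011).

\bibitem{SC} I. Steinwart and A. Christmann, \emph{Support Vector Machines}, Springer (2008).

\bibitem{SC11} I. Steinwart and A. Christmann, Estimating conditional quantiles with the help of the pinball loss, \emph{Bernoulli} 17 (2011).

\bibitem{SS} I. Steinwart and C. Scovel, Fast rates for support vector machines using Gaussian kernels, \emph{Ann. Statist.} 35 (2007).

\bibitem{TY} P. Tarr\`es and Y. Yao, Online learning as stochastic approximation of regularization paths: optimality and almost-sure convergence, \emph{IEEE Trans. Inform. Theory} 60 (2014).

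\bibitem{VF} A. Varre and N. Flammarion, Accelerated SGD for non-strongly-convex least squares, \emph{COLT} (2022).

\bibitem{VBS} S. Vaswani, F. Bach and M. Schmidt, Fast and faster convergence of SGD for over-parameterized models and an accelerated perceptron, \emph{AISTATS} (2019).

\bibitem{YZ} Y. Ying and D.-X. Zhou, Online regularized classification algorithms, \emph{IEEE Trans. Inform. Theory} 52 (2006).

\end{thebibliography}

\end{document}
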